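\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ehat}{\hat{e}}
\newcommand{\muu}{\hat{\mu}}
\newcommand{\nilp}{\mathrm{nilp}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\Gr}{Gr}
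\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\soc}{soc}

\title{The motivic Donaldson--Thomas invariants of (-2)-curves via duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Davison and Meinhardt \cite{DM17} for the motivic Donaldson--Thomas invariants of a contractible (-2)-curve of any width, monodromy included. For a symmetric quiver with quasi-homogeneous potential, we show that the series counting nilpotent modules is the reciprocal of the dual of the series counting all modules. For a (-2)-curve, the latter series is found by linear algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The motivic Donaldson--Thomas invariants of Kontsevich and Soibelman \cite{KS} are built from vanishing cycles, and so they carry a monodromy action. For $\CC^3$ and for the conifold, with their usual potentials, this action is trivial \cite{BBS,MMNS}. Davison and Meinhardt discovered that it is nontrivial for (-2)-curves. Let $(Q_{-2},W_d)$ be the quiver with potential attached to such a curve of width $d\geq 1$, let $\XX^{\nilp}_{Q_{-2},W_d}$ be the stack of nilpotent modules over its Jacobi algebra, and let $\Phi_{Q_{-2},W_d}$ be the integration map of \cite{KS}. Their main theorem \cite[Thm.5.4]{DM17} is the identity
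\begin{equation}
\label{main}
\Phi_{Q_{-2},W_d}\bigl([\XX^{\nilp}_{Q_{-2},W_d}]\bigr)=\Sym\left(\sum_{\nn\neq 0}\frac{\Omega^{\nilp}(\nn)}{\LL^{1/2}-\LL^{-1/2}}\,\ehat_{\nn}\right),
\end{equation}
where
\begin{equation}
\label{omega}
\Omega^{\nilp}(\nn)=\begin{cases}\LL^{-1/2}(1-[\mu_{d+1}])&\text{if }\nn=(n,n+1)\text{ or }(n+1,n),\ n\geq 0,\\ \LL^{-1/2}+\LL^{-3/2}&\text{if }\nn=(n,n),\ n\geq 1,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Our purpose is to give a simpler proof of this theorem, which appears below as Theorem \ref{mainthm}.
\medbreak
The proof in \cite{DM17}, which is the only one known to us, goes one slope at a time. It factors the series using the integral identity of \cite{KS}, proved in \cite{Le,NP} by Hrushovski--Kazhdan integration, and it quotes a classification of the stable modules. Off the diagonal, it reduces to the main theorem of \cite{DM15} by means of a derived equivalence, cyclic $A_\infty$ minimal models and a comparison of orientation data. On the diagonal, it uses local charts and power structures.

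The same paper contains a much more direct calculation of the series $\cA$ counting \emph{all} modules \cite[Sec.5.2]{DM17}. For $d\geq 3$ that calculation depended on a conjecture, since proved by Nicaise and Payne \cite{NP}, and its first step is an instance of what Davison and P\u{a}durariu call deformed dimensional reduction \cite{DP}. It does not apply to the series $\cA^{\nilp}$ counting nilpotent modules, because it integrates freely over arrows which nilpotence constrains.
\medbreak
We show that no second calculation is needed. There is a duality $a\mapsto a^\vee$ on motives, sending $\LL$ to $\LL^{-1}$, such that
\begin{equation}
\label{recip}
\cA^\vee\cdot\cA^{\nilp}=1
\end{equation}
for every symmetric quiver with quasi-homogeneous potential. The reason is as follows. A nonzero nilpotent module has a nonzero socle, so M\"obius inversion expresses $1/\cA^{\nilp}$ through vanishing cycles at the origins of the representation spaces. For a quasi-homogeneous polynomial, the vanishing cycle at the origin is dual to the total vanishing cycle.

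The integral identity and the case of the Nicaise--Payne theorem that we need are both proved here, by a single cancellation in the formula of Denef and Loeser. The one loop series is also computed from scratch. Besides standard facts on Grothendieck rings, vanishing cycles and $\GG_m$-actions, we quote Bittner's duality theorem, Kronecker's classification of matrix pencils and the Feit--Fine formula. Bittner's theorem is the one substantial input that \cite{DM17} does not use. Like \cite{DM17}, we use a general comparison theorem to write the left hand side of (\ref{main}) as an integral of vanishing cycles.
\medbreak
Several of the ideas are borrowed. For the zero potential, (\ref{recip}) is due to G\"osmann and Reineke \cite[Secs.2--3]{GR}, who build on \cite{Rei06}, and we use their socle argument. The idea of applying the Bia{\l}ynicki-Birula decomposition to an equivariant resolution comes from \cite[App.B]{BBS}, which treats functions without monodromy. Our calculation of $\cA$ is that of \cite[Sec.5.2]{DM17}, with block matrices in place of sheaves, and the cyclic vector argument in it is the standard framing trick, also used in \cite{DM15}. What we add is (\ref{recip}) in the presence of a potential, the common proof of the two parts of Proposition \ref{local}, and the resulting route to (\ref{main}).
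\medbreak
Section \ref{geom} describes the quiver with potential. Section \ref{motives} fixes the ring of motives and proves the facts about torus actions and duality that we need. Section \ref{dt} defines the two series and proves (\ref{recip}). Section \ref{calc} computes $\cA$ and then dualises it.

\section{The quiver with potential of a (-2)-curve}
\label{geom}

The model for a (-2)-curve of width $d$ is the exceptional curve in a small resolution of the singularity $x^2+y^2+z^2=w^{2d}$; see \cite{Reid}. This resolution is derived equivalent to the Jacobi algebra of a quiver with potential $(Q_{-2},W_d)$, and complexes supported on the curve correspond to complexes of nilpotent modules \cite[Sec.2]{DM17}. The geometry motivates (\ref{main}), but the proof uses only the following description.

The quiver $Q_{-2}$ has two vertices, a loop at each, and two arrows in each direction between them. A representation of dimension $\nn=(n_0,n_1)$ consists of matrices
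\[
X\in\Mat_{n_0},\qquad Y\in\Mat_{n_1},\qquad A,B\colon\CC^{n_0}\to\CC^{n_1},\qquad C,D\colon\CC^{n_1}\to\CC^{n_0},
\]
and the trace of the potential is
\begin{equation}
\label{trW}
\tr(W_d)=g+\tr\bigl(C(YA-AX)\bigr)+\tr\bigl(D(BX-YB)\bigr),\qquad g:=\frac{\tr X^{d+1}-\tr Y^{d+1}}{d+1}.
\end{equation}
Transposition identifies these representations with the right modules used in \cite{DM17}. We give $X,Y$ weight $2$ and $A,B,C,D$ weight $d$, so that $\tr(W_d)$ has weight $2d+2$.

\section{Grothendieck rings and vanishing cycles}
\label{motives}

\subsection{The ring of motives}

Varieties are complex and quasi-projective. Put $R=\ZZ[\LL^{\pm1/2},(\LL^n-1)^{-1}:n\geq1]$. For a variety $S$, let $\MM_S$ be the $R$-module generated by varieties over $S$ with a fibrewise action of some quotient $\mu_n$ of $\muu=\varprojlim\mu_n$. The relations are the scissor relations, and $[Z']=\LL^r[Z]$ for an equivariant vector bundle $Z'\to Z$ of rank $r$. We write $\MM$ when $S$ is a point. For $Z\to S$ and $\alpha\in\MM_S$, we write $\int_Z\alpha\in\MM$ for the pullback of $\alpha$ to $Z$, pushed forward to a point.

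If $\GG_m$ acts on $Z$ and $f$ is a function on $Z$ of weight $s>0$, we put
\[
[Z,f]:=[f^{-1}(0)]-[f^{-1}(1)]\in\MM,
\]
with the trivial action on the first term and the action of $\mu_s\subset\GG_m$ on the second. This class is additive in $Z$ and is preserved by equivariant bijective morphisms. Pulling back to an equivariant vector bundle of rank $r$ multiplies it by $\LL^r$, and pulling back to an equivariant principal $\Gl_r$-bundle multiplies it by $[\Gl_r]=\prod_{i=0}^{r-1}(\LL^r-\LL^i)$. We give $\MM$ the convolution product and the pre $\lambda$-ring structure of \cite{DM15,DM17}. For functions of the same weight, these satisfy
\[
[Z,f]\cdot[Z',f']=[Z\times Z',f\boxplus f'],\qquad \sigma^k[Z,f]=\Bigl[\Sym^kZ,\sum f(z_i)\Bigr],\qquad [Z\times\AA^1,\mathrm{pr}_2]=0,
\]
and also $\sigma^k(\LL a)=\LL^k\sigma^k(a)$. For a monomial $t$ one has $\Sym(at)=\sum_k\sigma^k(a)t^k$, and $\Sym$ turns sums into products.

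We abbreviate $\EE(a;t):=\Sym\bigl(at/(\LL-1)\bigr)$. Since $\LL/(\LL-1)=1+1/(\LL-1)$, we have
\begin{equation}
\label{qdiff}
\EE(a;\LL t)=\Sym(at)\cdot\EE(a;t).
\end{equation}
As each $\LL^n-1$ is invertible, this equation determines the coefficients of $\EE(a;t)$ recursively from the constant term $1$.

\subsection{Nearby and vanishing cycles}

Let $f\neq0$ be a function on a smooth connected variety $V$, and let $h\colon V'\to V$ be a log resolution of $f^{-1}(0)$ which is an isomorphism elsewhere. Write $\mathrm{div}(fh)=\sum m_iE_i$. For a nonempty set of indices $J$, let $E_J^\circ$ be the set of points lying on $E_i$ exactly for $i\in J$, and put $m_J=\gcd(m_i:i\in J)$. Locally along $E_J^\circ$ we have $fh=uv^{m_J}$ with $u$ a unit, and the equations $uy^{m_J}=1$ define a $\mu_{m_J}$-cover $\widetilde E_J^\circ\to E_J^\circ$. The motivic nearby and vanishing cycles are the following elements of $\MM_V$, which do not depend on $h$ \cite[Sec.3]{DL01}:
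\begin{equation}
\label{DL}
\psi_f=\sum_{J\neq\emptyset}(1-\LL)^{|J|-1}[\widetilde E_J^\circ],\qquad\qquad\varphi_f=[f^{-1}(0)]-\psi_f.
\end{equation}
For $f=0$ one sets $\psi_f=0$. The class denoted $\phi_f$ in \cite{DM17} is $\LL^{-\dim V/2}\varphi_f$.

The class $\varphi_f$ is supported on the critical locus of $f$, and it commutes with smooth pullback. It also satisfies the Thom--Sebastiani theorem (\cite{DL99}, \cite[Thm.5.18]{GLM}): for subvarieties $S\subset f^{-1}(0)$ and $S'\subset f'^{-1}(0)$,
\begin{equation}
\label{TS}
\int_{S\times S'}\varphi_{f\boxplus f'}=\int_S\varphi_f\cdot\int_{S'}\varphi_{f'}.
\end{equation}

\subsection{Torus actions}

We use the theorem of Bia{\l}ynicki-Birula \cite{BB} in the following form. Let $\GG_m$ act on a smooth affine variety $U$. The fixed locus $U^0$ and the set $U^+$ of points having a limit as $\lambda\to0$ are smooth and closed, and the limit map $U^+\to U^0$ is isomorphic to the positive part of the normal bundle of $U^0$. If $\mathfrak a$ is the ideal of $U^0$ in $U^+$, then by the graded Nakayama lemma every graded $\mathcal O(U^0)$-linear splitting of $\mathfrak a\to\mathfrak a/\mathfrak a^2$ gives such an isomorphism. In particular, the isomorphism can be made equivariant for a finite group commuting with $\GG_m$.

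\begin{lem}
\label{torus}
Let $u$ be a unit on a variety $T$. Let $m_1,\ldots,m_k$ be positive integers with greatest common divisor $m$, and let $w_1,\ldots,w_k$ be integers with $s=\sum m_iw_i>0$. Then
\[
\bigl[\{ux_1^{m_1}\cdots x_k^{m_k}=1\}\subset T\times\GG_m^k\bigr]=(\LL-1)^{k-1}\bigl[\{uy^m=1\}\subset T\times\GG_m\bigr],
\]
where $\mu_s$ acts on $x_i$ with weight $w_i$, and $\mu_m$ acts on $y$ by multiplication.
\end{lem}

\begin{proof}
The character $y=\prod x_i^{m_i/m}$ is primitive, so it is part of a basis of characters of $\GG_m^k$. Its weight is $s/m$, so $\mu_s$ acts on it through the standard map $\mu_s\to\mu_m$. Each other member of the basis contributes a line with a linear action, minus its origin.
\end{proof}

\begin{prop}
\label{local}
Let $V=V^-\oplus V^0\oplus V^+$ be a representation of $\GG_m$, decomposed by the sign of the weights, and let $f$ be a polynomial on $V$ of weight $s$.
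\begin{enumerate}
\item[(a)] If $s>0$ and $V=V^+$, then $\int_V\psi_f=[f^{-1}(1)]$. Equivalently, $\int_V\varphi_f=[V,f]$.
\item[(b)] If $s=0$, then $\int_{S\times V^+}\varphi_f=\LL^{\dim V^+}\int_S\varphi_{f|_{V^0}}$ for every subvariety $S\subset V^0$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $f\neq0$. In (a) put $S=\{0\}$. In (b) the restriction of $f$ to $V^0\times V^+$ is pulled back from $V^0$, so we may replace $\varphi$ by $\psi$. In both cases, then, we must compute $\int_{S\times V^+}\psi_f$. Choose the resolution $h\colon V'\to V$ equivariantly \cite[Ch.3]{Kol}. Since $h$ is proper, $h^{-1}(S\times V^+)$ consists of the points which flow, as $\lambda\to0$, to a fixed point lying over $S$.

Let $p\in V'$ be a fixed point, and put $I=\{i:p\in E_i\}$. By \cite{Sum}, $p$ has an invariant affine neighbourhood $U$. The ideals of $p$ and of the $E_i$ are graded, so there are local coordinates $x_j$ at $p$ which are homogeneous, of weights $w_j$, and such that $x_i$ defines $E_i$ for $i\in I$. After inverting an invariant function which is nonzero at $p$, we may assume that the $x_j$ are \'etale coordinates on all of $U$, that $x_i$ defines $E_i\cap U$, and that
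\[
fh=u\prod_{i\in I}x_i^{m_i}
\]
with $u$ a unit. This unit is homogeneous and nonzero at $p$, so it is invariant. Hence
\begin{equation}
\label{weight}
s=\sum_{i\in I}m_iw_i.
\end{equation}

Divide the fixed points over $S$ into finitely many subvarieties $T$, each contained in $U^0$ for one such chart and consisting of points with the same set $I$ as $p$. The set $T^+$ of points flowing into $T$ is $T\times\AA^r$, where the coordinates on $\AA^r$ are the $x_j$ with $w_j>0$. Put $I^+=\{i\in I:w_i>0\}$. On $T^+$, the unit $u$ is pulled back from $T$, and $x_i=0$ for $i\in I\setminus I^+$.

If $I=\emptyset$ then $T^+$ contributes nothing to (\ref{DL}). Otherwise let $\widetilde T=\{uy^{m_I}=1\}$ be the restriction of $\widetilde E_I^\circ$ to $T$. The set $T^+$ meets $E_J^\circ$ only if $I\setminus I^+\subset J\subset I$, and then the part of $\widetilde E^\circ_J$ over $T^+$ is
\begin{equation}
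\label{piece}
\Bigl\{u\,y^{m_J}\prod_{i\in I\setminus J}x_i^{m_i}=1\Bigr\}\times\AA^{r-|I^+|}.
\end{equation}
By Lemma \ref{torus} its class is $(\LL-1)^{|I|-|J|}\LL^{r-|I^+|}[\widetilde T]$. So the contribution of $T^+$ to (\ref{DL}) is
\begin{equation}
\label{cancel}
(\LL-1)^{|I|-1}\LL^{r-|I^+|}[\widetilde T]\sum_{\substack{I\setminus I^+\subset J\subset I\\J\neq\emptyset}}(-1)^{|J|-1}=
\begin{cases}(\LL-1)^{|I|-1}\LL^{r-|I|}[\widetilde T]&\text{if }I^+=I,\\ (1-\LL)^{|I|-1}\LL^r[\widetilde T]&\text{if }I^+=\emptyset,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

In case (a), Equation (\ref{weight}) gives $I^+\neq\emptyset$. If $I^+\neq I$ then $fh$ vanishes on $T^+$. If $I^+=I$ then Lemma \ref{torus} identifies the class of $T^+\cap(fh)^{-1}(1)$ with the first line of (\ref{cancel}). Thus each $T^+$ contributes $[T^+\cap(fh)^{-1}(1)]$, and these classes add up to $[f^{-1}(1)]$.

In case (b), Equations (\ref{weight}) and (\ref{cancel}) show that $T^+$ contributes only if $w_i=0$ for all $i\in I$. This condition says that, along $T$, the fixed locus is not contained in $\bigcup E_i$. Equivalently, $T$ lies in the closure $F$ of $h^{-1}(V^0\setminus f^{-1}(0))$. If $f|_{V^0}=0$ then $F$ is empty and both sides vanish. Otherwise $F$ is a connected component of the fixed locus. The number $r$ is constant along $F$, and it equals $\dim V^+$ because $h$ is an isomorphism near a general point of $F$. The $x_j$ of weight zero are coordinates on $F$, so $F\to V^0$ is a log resolution of $f|_{V^0}$, with the same local equations $u\prod x_i^{m_i}$. By (\ref{DL}) for this resolution, the second line of (\ref{cancel}) adds up to $\LL^{\dim V^+}\int_S\psi_{f|_{V^0}}$.
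\end{proof}

\subsection{Duality}

Bittner \cite{Bit04,Bit05} constructs an additive map $\DD_S\colon\MM_S\to\MM_S$, semilinear for $\LL^{1/2}\mapsto\LL^{-1/2}$, such that $\DD_S[Z]=\LL^{-\dim Z}[Z]$ whenever $Z$ is smooth, equidimensional and proper over $S$.\footnote{She imposes a relation for equivariant projective bundles where we impose one for vector bundles. The two are equivalent once $\LL-1$ is inverted.} We write $\DD$ when $S$ is a point. She proves \cite[Thm.6.1]{Bit05} that, for any function $f$ on a smooth connected variety $V$,
\begin{equation}
\label{selfdual}
\DD_V\psi_f=\LL^{1-\dim V}\psi_f.
\end{equation}
The map $\DD$ does not respect the convolution product, so we modify it. For a $\mu_n$-variety $Z$ put $\Theta[Z]=\LL[Z]-[Z\times_{\mu_n}\GG_m]$, with the trivial action on the second term. This does not change when $n$ is replaced by a multiple, and it respects our relations because $\mu_n$ acts freely on $Z\times\GG_m$. So $\Theta$ is an $R$-linear endomorphism of $\MM$, and it fixes classes with trivial action. We define
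\[
a^\vee:=\DD\Theta(a).
\]

\begin{prop}
\label{dual}
Let $\GG_m$ act on a vector space $V$ with positive weights, and let $f$ be a polynomial of weight $s>0$. Then
\[
[V,f]^\vee=\LL^{-\dim V}\varphi_f|_0.
\]
For fixed $s$, these classes $[V,f]$ span an $R$-subalgebra $\Lambda_s\subset\MM$, and $a\mapsto a^\vee$ is a ring homomorphism $\Lambda_s\to\MM$.
\end{prop}

\begin{proof}
We first show that $\alpha=\psi_f$ satisfies
\begin{equation}
\label{contract}
\DD\int_V\alpha=(\DD_V\alpha)|_0,
\end{equation}
which is a motivic form of the contraction principle for conic sheaves. Call a $\mu_n$-variety $Z$ over $V$ \emph{conic} if it has a linearisable action of $\GG_m\times\mu_n$, with $\GG_m$ lifting a positive power of the action on $V$. The varieties (\ref{piece}) are conic: let $\lambda$ act on $T^+$ as $\lambda^{m_J}$, and on $y$ with weight $-\sum_{i\in I\setminus J}m_iw_i$. So it suffices to prove (\ref{contract}) for $\alpha=[Z]$ with $Z$ conic. Take the closure of $Z$ under an equivariant embedding in $\PP^k\times V$, and resolve it equivariantly. This changes $[Z]$ by conic classes of smaller dimension. By induction we may therefore assume that $Z$ is smooth, equidimensional and projective over $V$.

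The fixed locus of $Z$ now lies in the fibre $Z_0$ over the origin, so it is smooth and projective. Let $F_{ab}$ be the part of it with $a$ positive and $b$ negative normal weights. Every point of $Z$ has a limit as $\lambda\to0$, and the points with a limit as $\lambda\to\infty$ are those of $Z_0$. Hence $[Z]=\sum\LL^a[F_{ab}]$ and $[Z_0]=\sum\LL^b[F_{ab}]$. Since $a+b+\dim F_{ab}=\dim Z$, we get $\DD[Z]=\LL^{-\dim Z}[Z_0]$, which is (\ref{contract}).

Combining (\ref{contract}), (\ref{selfdual}) and Proposition \ref{local}(a) gives $\DD[f^{-1}(1)]=\LL^{1-\dim V}\psi_f|_0$. On the other hand $f^{-1}(1)\times_{\mu_s}\GG_m\cong V\setminus f^{-1}(0)$, so $\Theta[V,f]=\LL^{\dim V}-\LL[f^{-1}(1)]$. Therefore $[V,f]^\vee=\LL^{-\dim V}(1-\psi_f|_0)$, as claimed. The classes $[V,f]$ are closed under multiplication, and the last assertion follows from (\ref{TS}).
\end{proof}

\section{Motivic Donaldson--Thomas theory of nilpotent modules}
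\label{dt}

\subsection{The two generating series}

Let $Q$ be a symmetric quiver, with Euler form $\chi$. Let $W$ be a potential which is quasi-homogeneous: it has weight $s>0$ for some choice of positive integer weights on the arrows. For a dimension vector $\nn$, let $V_\nn$ be the vector space of representations of $Q$, let $N_\nn\subset V_\nn$ be the nilpotent ones, and put $G_\nn=\prod_i\Gl_{n_i}$. Then $\chi(\nn,\nn)=\dim G_\nn-\dim V_\nn$. Write $f_\nn$ for the function $\tr(W)$ on $V_\nn$, which vanishes on $N_\nn$. For a $G_\nn$-variety $Z$ over $V_\nn$, put
\[
\Phi(Z):=\frac{\LL^{\chi(\nn,\nn)/2}}{[G_\nn]}\Bigl(\int_Z\varphi_{f_\nn}\Bigr)\ehat_\nn,
\]
where $\ehat_\mm\ehat_\nn=\ehat_{\mm+\nn}$. Define
\[
\cA:=\sum_\nn\Phi(V_\nn),\qquad\qquad\cA^{\nilp}:=\sum_\nn\Phi(N_\nn).
\]
Only the critical points of $f_\nn$ contribute, and these are the modules over the Jacobi algebra.

The map $\Phi$ is the one called $\Phi_{\mathtt{BBS},Q,W}$ in \cite{DM17}. The map $\Phi_{Q,W}$ in (\ref{main}) is that of \cite{KS}, for the orientation data supplied by $(Q,W)$, and its coefficients lie in a quotient pre $\lambda$-ring $\overline\MM$ of $\MM$. For every quiver with polynomial potential, Davison's comparison theorem \cite[Thm.7.1.3]{Dav} states that $\Phi_{Q,W}$ is the restriction of $\Phi$ to nilpotent modules, followed by $\MM\to\overline\MM$. So the left hand side of (\ref{main}) is the image of $\cA^{\nilp}$. We will compute $\cA^{\nilp}$ itself.

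For invariant subvarieties $S\subset N_\mm$ and $S'\subset N_\kk$, let $S*S'$ be the variety of pairs $(x,U)$, where $x\in N_{\mm+\kk}$ and $U$ is a subrepresentation of $x$ belonging to $S$, with quotient belonging to $S'$. The next lemma is a case of the multiplicativity of the integration map \cite{KS}.

\begin{lem}
\label{hall}
We have $\Phi(S*S')=\Phi(S)\,\Phi(S')$.
\end{lem}

\begin{proof}
Put $\nn=\mm+\kk$. Let $\GG_m\to G_\nn$ scale the first summand of $\CC^\mm\oplus\CC^\kk$, and let $P\subset G_\nn$ be the stabiliser of that summand. For the induced action on $V=V_\nn$, the function $f_\nn$ is invariant, its restriction to $V^0=V_\mm\times V_\kk$ is $f_\mm\boxplus f_\kk$, and $S*S'=G_\nn\times_P(S\times S'\times V^+)$. The pullbacks of $\varphi_{f_\nn}$ along the action and the projection $G_\nn\times V\to V$ agree, since both maps are smooth and $f_\nn$ is $G_\nn$-invariant. As $G_\nn\to G_\nn/P$ has Zariski local sections, Proposition \ref{local}(b) and (\ref{TS}) give
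\[
\int_{S*S'}\varphi_{f_\nn}=[G_\nn/P]\int_{S\times S'\times V^+}\varphi_{f_\nn}=[G_\nn/P]\,\LL^{\dim V^+}\int_S\varphi_{f_\mm}\cdot\int_{S'}\varphi_{f_\kk}.
\]
Finally $[G_\nn/P]\,\LL^{\dim V^+}=\LL^{-\chi(\mm,\kk)}[G_\nn]/([G_\mm][G_\kk])$, and $\chi$ is symmetric.
\end{proof}

\begin{rem}
\label{stab}
Given a stability condition $\zeta$, one defines invariants $\Omega^{\nilp}_\zeta(\nn)$ by writing the series of semistable nilpotent modules of each slope in the form of the right hand side of (\ref{main}). Lemma \ref{hall}, applied to the Harder--Narasimhan strata, shows that the product of these series is $\cA^{\nilp}$. The invariants can therefore be read off from $\cA^{\nilp}$, and they are the same for all $\zeta$.
\end{rem}

\subsection{Reciprocity}

We apply $a\mapsto a^\vee$ to a series coefficient by coefficient.

\begin{prop}
\label{reciprocity}
The coefficients of $\cA$ lie in $\Lambda_s$, and $\cA^\vee\cdot\cA^{\nilp}=1$.
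\end{prop}

\begin{proof}
By Proposition \ref{local}(a) we have $\int_{V_\mm}\varphi_{f_\mm}=[V_\mm,f_\mm]\in\Lambda_s$. Put $c_\mm=\prod_i(-1)^{m_i}\LL^{\binom{m_i}{2}}$. The formula for $[\Gl_m]$ gives $[G_\mm]^\vee=c_\mm^{-1}\LL^{-\dim G_\mm}[G_\mm]$. So Proposition \ref{dual} says that
\[
\Phi(V_\mm)^\vee=c_\mm\,\Phi(0_\mm),
\]
where $0_\mm$ is the origin of $V_\mm$. By Lemma \ref{hall}, the term of degree $\nn$ in $\cA^\vee\cdot\cA^{\nilp}$ is
\begin{equation}
\label{mobius}
\sum_{\mm\leq\nn}c_\mm\,\Phi(0_\mm*N_{\nn-\mm}).
\end{equation}
For $x\in N_\nn$, let $\soc(x)$ be the graded subspace killed by all arrows. The fibre of $0_\mm*N_{\nn-\mm}\to N_\nn$ over $x$ consists of the graded subspaces of $\soc(x)$ of dimension $\mm$. Over the stratum where $\soc(x)$ has dimension vector $(l_i)$, this map is thus a Zariski locally trivial bundle with fibre $\prod_i\Gr(m_i,l_i)$. By the $q$-binomial theorem,
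\[
\sum_{m=0}^l(-1)^m\LL^{\binom m2}[\Gr(m,l)]=\prod_{j=0}^{l-1}(1-\LL^j)=0\qquad\text{for }l>0.
\]
If $\nn\neq0$ then $\soc(x)\neq0$ for every $x\in N_\nn$, so each stratum contributes zero to (\ref{mobius}).
\end{proof}

\section{The invariants of (-2)-curves}
\label{calc}

From now on $(Q,W)=(Q_{-2},W_d)$, with the weights of Section \ref{geom}, so that $s=2d+2$. We put
\[
\epsilon:=1-[\mu_{d+1}]=[\AA^1,x^{d+1}].
\]
Here and below the variable $x$ has weight $2$.

\subsection{Counting all modules}

\begin{lem}
\label{loop}
Let $c\in\CC$, and put $a=[\AA^1,cx^{d+1}]$, so that $a=\epsilon$ if $c\neq0$ and $a=\LL$ if $c=0$. Then
\[
\sum_{n\geq0}\frac{[\Mat_n,c\tr x^{d+1}]}{[\Gl_n]}\,t^n=\EE(a;t).
\]
\end{lem}

\begin{proof}
Let $b_n$ be the coefficient of $t^n$ on the left. Stratify the pairs $(x,v)\in\Mat_n\times\CC^n$ by the dimension $k$ of $\CC[x]v$. Such a pair is given by a point of $\Gr(k,n)$, a cyclic pair of size $k$, a matrix of size $n-k$, and an off-diagonal block with $k(n-k)$ entries, which does not affect the trace. The characteristic polynomial makes the cyclic pairs into an equivariant principal $\Gl_k$-bundle over $\Sym^k\AA^1$. Dividing by $[\Gl_n]=[\Gr(k,n)][\Gl_k][\Gl_{n-k}]\LL^{k(n-k)}$, we obtain $\LL^nb_n=\sum_k\sigma^k(a)b_{n-k}$. This is (\ref{qdiff}).
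\end{proof}

A \emph{Kronecker module} is a pair of linear maps $A,B\colon\CC^{n_0}\to\CC^{n_1}$. Let
\[
K_\nn:=\{(A,B,X,Y):AX=YA,\ BX=YB\}
\]
be the variety of Kronecker modules equipped with an endomorphism. For a constructible class $\cC$ of Kronecker modules, closed under isomorphism, let $K_\nn(\cC)$ be the subset where $(A,B)\in\cC$. With $g$ as in (\ref{trW}), put
\[
\kappa(\cC):=\sum_\nn\frac{[K_\nn(\cC),g]}{[G_\nn]}\,\ehat_\nn.
\]

\begin{lem}
\label{split}
Suppose that $\Hom(M',M)=0=\Ext^1(M,M')$ for all $M\in\cC$ and $M'\in\cC'$. Then $\kappa(\cC\oplus\cC')=\kappa(\cC)\,\kappa(\cC')$.
\end{lem}

\begin{proof}
By the vanishing of $\Ext^1$, a module lies in $\cC\oplus\cC'$ if and only if it has a submodule in $\cC'$ with quotient in $\cC$. By the vanishing of $\Hom$, this submodule is unique and is preserved by all endomorphisms. The locus in $K_{\mm+\kk}(\cC\oplus\cC')$ where it has dimension $\mm$ is therefore the bijective image of $G_{\mm+\kk}\times_PZ$. Here $P$ is the stabiliser of $\CC^\mm$, and $Z$ consists of the block triangular points of $K_{\mm+\kk}$ with diagonal part in $K_\mm(\cC')\times K_\kk(\cC)$. The function $g$ is the sum of its values on the two diagonal blocks.

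Fix the diagonal blocks, with underlying modules $M'$ and $M$. The off-diagonal blocks then form the kernel of the linear map
\[
(A_{12},B_{12},X_{12},Y_{12})\longmapsto\bigl((AX-YA)_{12},(BX-YB)_{12}\bigr).
\]
This map is surjective, because its restriction to $A_{12}=B_{12}=0$ has cokernel $\Ext^1(M,M')$. Its target has the same dimension as the space of pairs $(A_{12},B_{12})$. So $Z$ is an equivariant vector bundle over $K_\mm(\cC')\times K_\kk(\cC)$ of rank $m_0k_0+m_1k_1$. The lemma follows, since $[P]=[G_\mm][G_\kk]\LL^{m_0k_0+m_1k_1}$.
\end{proof}

In what follows, $\rho$ runs over the vectors $(n,n+1)$ and $(n+1,n)$ with $n\geq0$. The next statement is \cite[Thm.5.6]{DM17}, for all $d$.

\begin{prop}
\label{all}
We have
\[
\cA=\prod_\rho\EE(\epsilon;\ehat_\rho)\cdot\prod_{n\geq1}\EE(\LL^2;\ehat_{(n,n)})\,\EE(\LL;\ehat_{(n,n)}).
\]
\end{prop}

\begin{proof}
The function (\ref{trW}) is affine linear in the entries of $C$ and $D$, and the coefficients of these entries are the equations of $K_\nn$. Stratify the locus where the coefficients do not all vanish by the first nonzero one. On each stratum we may use $f_\nn$ as a coordinate in place of the corresponding entry, so the stratum contributes a class $[Z\times\AA^1,\mathrm{pr}_2]=0$. Hence $[V_\nn,f_\nn]=\LL^{2n_0n_1}[K_\nn,g]$. As $\chi(\nn,\nn)=-4n_0n_1$, Proposition \ref{local}(a) shows that $\cA$ is the value of $\kappa$ on the class of all Kronecker modules.

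We recall Kronecker's classification \cite[Sec.3.2]{Rin}. For each $\rho$ there is one indecomposable module $M_\rho$ of dimension $\rho$, and its endomorphisms are scalars. Let $\cC_\rho$ consist of the direct sums of copies of $M_\rho$. Let $\cR$ consist of the modules with $A$ invertible, and $\cR'$ of those with $B$ invertible and $B^{-1}A$ nilpotent. Every module is a direct sum of members of the classes
\[
\cC_{(0,1)},\ \cC_{(1,2)},\ \ldots,\ \cR,\ \cR',\ \ldots,\ \cC_{(2,1)},\ \cC_{(1,0)},
\]
and $\Hom(M',M)=0=\Ext^1(M,M')$ whenever the class of $M$ precedes that of $M'$. By Lemma \ref{split}, $\cA$ is the product of the values of $\kappa$ on these classes.

The set $K_{n\rho}(\cC_\rho)$ is the bijective image of $(G_{n\rho}\times\Mat_n)/\Gl_n$ under $(\gamma,x)\mapsto\gamma\cdot(M_\rho\otimes\CC^n,1\otimes x)$. The $\GG_m$-action lifts as $(\gamma,x)\mapsto((1,\lambda^d)\gamma,\lambda^2x)$, and $g$ pulls back to $\pm\tr x^{d+1}/(d+1)$. So Lemma \ref{loop} gives $\kappa(\cC_\rho)=\EE(\epsilon;\ehat_\rho)$.

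For modules in $\cR$ or $\cR'$ the matrices $X$ and $Y$ are conjugate, so $g=0$. Put $t=\ehat_{(1,1)}$. Using the coordinates $(A,A^{-1}B,X)$, we have $K_{(n,n)}(\cR)=\Gl_n\times\mathrm C_n$, where $\mathrm C_n$ is the variety of commuting pairs of $n\times n$ matrices. The Feit--Fine formula \cite{FF}, in its motivic form \cite{BBS,BM}, states that
\[
\sum_{n\geq0}\frac{[\mathrm C_n]}{[\Gl_n]}\,t^n=\prod_{k\geq1}\EE(\LL^2;t^k),
\]
and this is $\kappa(\cR)$. In the same way, $\kappa(\cR')$ counts commuting pairs whose first member is nilpotent. Let $H$ be the centraliser algebra of a nilpotent matrix with $n_k$ Jordan blocks of size $k$. Then $H$ is $\prod_k\Mat_{n_k}$ modulo its radical. In particular $H^\times$-torsors are Zariski locally trivial, and this conjugacy class contributes $[H]/[H^\times]=\prod_k[\Mat_{n_k}]/[\Gl_{n_k}]$. Lemma \ref{loop} with $c=0$ now gives $\kappa(\cR')=\prod_{k\geq1}\EE(\LL;t^k)$.
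\end{proof}

\subsection{Counting nilpotent modules}

It remains to dualise the factors of $\cA$.

\begin{lem}
\label{factors}
The series $\EE(\epsilon;t)$ and $\EE(\LL^j;t)$, for $j\in\ZZ$, have coefficients in $\Lambda_s$, and
\[
\EE(\epsilon;t)^\vee=\EE(\epsilon;t)^{-1},\qquad\qquad\EE(\LL^j;t)^\vee=\EE(\LL^{1-j};t)^{-1}.
\]
\end{lem}

\begin{proof}
Let $(a,b)$ be $(\epsilon,\epsilon)$ or $(\LL^j,\LL^{1-j})$. We claim that $\sigma^k(a)\in\Lambda_s$ and $\sigma^k(a)^\vee=\LL^{-k}\sigma^k(b)$. This is clear in the second case. In the first, $\sigma^k(\epsilon)=[\Sym^k\AA^1,p]$ with $p=\sum x_i^{d+1}$, and $\Sym^k\AA^1$ is an affine space with weights $2,4,\ldots,2k$. The pullback of $p$ to $(\AA^1)^k$ has no critical point away from the origin, so by the chain rule neither does $p$. Propositions \ref{local}(a) and \ref{dual} then give $\sigma^k(\epsilon)=\varphi_p|_0=\LL^k\sigma^k(\epsilon)^\vee$, proving the claim.

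By (\ref{qdiff}), the coefficients of $\EE(a;t)$ lie in $\Lambda_s$. Dualising that equation, we find that $F(t)=\EE(a;t)^\vee$ satisfies $F(\LL^{-1}t)=\Sym(\LL^{-1}bt)F(t)$. After replacing $t$ by $\LL t$, this says that $1/F$ satisfies the equation (\ref{qdiff}) which characterises $\EE(b;t)$.
\end{proof}

\begin{thm}[Davison--Meinhardt]
\label{mainthm}
For every $d\geq1$, the following identity holds with coefficients in $\MM$:
\[
\cA^{\nilp}=\Sym\left(\sum_{n\geq0}\frac{\LL^{-1/2}(1-[\mu_{d+1}])}{\LL^{1/2}-\LL^{-1/2}}\bigl(\ehat_{(n,n+1)}+\ehat_{(n+1,n)}\bigr)+\sum_{n\geq1}\frac{\LL^{-1/2}+\LL^{-3/2}}{\LL^{1/2}-\LL^{-1/2}}\,\ehat_{(n,n)}\right).
\]
Consequently (\ref{main}) holds, and for every stability condition $\zeta$ the invariants $\Omega_\zeta^{\nilp}(\nn)$ are given by (\ref{omega}).
\end{thm}

\begin{proof}
Duality is multiplicative on $\Lambda_s$, so Propositions \ref{reciprocity} and \ref{all} and Lemma \ref{factors} give
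\[
\cA^{\nilp}=(\cA^\vee)^{-1}=\prod_\rho\EE(\epsilon;\ehat_\rho)\cdot\prod_{n\geq1}\EE(\LL^{-1};\ehat_{(n,n)})\,\EE(1;\ehat_{(n,n)}).
\]
This is the stated formula, because $\LL-1=\LL^{1/2}(\LL^{1/2}-\LL^{-1/2})$. Its image over $\overline\MM$ is (\ref{main}), and the statement about $\zeta$ follows from Remark \ref{stab}.
\end{proof}

\begin{rem}
The normalisations can be checked by hand for $d=1$ and $\nn=(1,1)$. In this case $f_\nn=(X-Y)\bigl(\tfrac12(X+Y)-CA+DB\bigr)$ is a product of two coordinates, so $\varphi_{f_\nn}$ equals $\LL$ along $N_\nn$. The variety $N_\nn$ is a union of two planes meeting in a point. The coefficient of $\ehat_\nn$ in $\cA^{\nilp}$ is therefore $\LL^{-1}(2\LL^2-1)/(\LL-1)^2$. The theorem gives $\epsilon^2/(\LL-1)^2+(1+\LL^{-1})/(\LL-1)$, which is the same since $\epsilon^2=[\AA^2,x^2+y^2]=\LL$.
\end{rem}

\end{document}
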